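\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fo}{f_{\mathrm{o}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Large odd induced subgraphs via independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zeng proved that an $n$-vertex graph with no isolated vertex contains an
induced subgraph on at least $n/5$ vertices in which every degree is odd.
We give a simpler proof, consisting of two short inductions and one
application of Gallai's even partition theorem. It uses neither
domination theory nor randomness. By a separate, linear-algebraic
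argument, we also raise the bound to $n/4$.
\end{abstract}

\section{Introduction}

We consider finite graphs with no loops or multiple edges. A set of
vertices is \emph{odd} if all degrees in the subgraph it induces are odd,
and \emph{even} if they are all even. The empty set is both. The only
graph-theoretic result that we use without proof is due to Gallai;
see~\cite[Problem~5.17]{Lov}.

\begin{theorem}[Gallai]\label{thm:gallai}
The vertex set of any graph is the disjoint union of two even sets.
\end{theorem}

With the help of an independent set, this theorem also produces odd sets.
For a set $Z$ of vertices, let $\Odd(Z)$ be the set of vertices that have
an odd number of neighbors in $Z$. If $P$ is independent, then $P$ and
$\Odd(P)$ are disjoint.

\begin{theorem}\label{thm:lifting}
Let $P$ be an independent set in a graph $G$, and let
$S\subseteq\Odd(P)$. Then $G$ has odd sets $X_0$ and $X_1$ with
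\[
   |X_0|+|X_1|\ge |S|+|P\cap\Odd(S)|.
\]
\end{theorem}

The construction behind Theorem~\ref{thm:lifting} is the simplest case of
one that Ai, Guo, Gutin and Zhou~\cite[Lemma~4.1]{AGGZ} used to find odd
induced subgraphs with many edges. We prove it directly in a few lines.

Write $\fo(G)$ for the largest size of an odd set in $G$. A folklore
conjecture asserted that $\fo(G)\ge cn$, with an absolute constant $c>0$,
whenever $G$ has $n$ vertices and none is isolated. After the bounds
$\Omega(\sqrt n)$ of Caro~\cite{Caro} and $\Omega(n/\log n)$ of
Scott~\cite{Scott}, Ferber and Krivelevich~\cite{FK} proved the conjecture
with $c=10^{-4}$. Gutin, Hao and Zhou~\cite{GHZ} reached $c=2/21$, and
Zeng~\cite{Zeng} obtained the following bound. Our main purpose is to give
it a simpler proof.

\begin{theorem}[Zeng~\cite{Zeng}]\label{thm:main}
If $G$ has $n$ vertices and none is isolated, then
\[
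   \fo(G)\ge\frac n5.
\]
\end{theorem}

Zeng applies Gallai's theorem to odd cuts, that is, to pairs of disjoint
sets in which every vertex has an odd number of neighbors on the other
side. He takes a minimum dominating set with external private neighbors,
supplied by a theorem of Bollob\'as and Cockayne~\cite{BC}, and builds two
odd cuts from it. One of them is random and needs its parities repaired.
The two resulting bounds are then balanced.

Theorem~\ref{thm:lifting} imposes a parity condition on one side only, so
we have nothing to repair and need no private neighbors. We choose $P$ by
one induction and $S$ by another, and obtain
\[
   2\fo(G)\ \ge\ |S|+|P\cap\Odd(S)|
   \ \ge\ \frac25\bigl(|P|+2|\Odd(P)|\bigr)\ \ge\ \frac{2n}5.
\]
The whole proof is in Sections~\ref{sec:lifting} and~\ref{sec:inductions}.

Section~\ref{sec:quarter} is independent of that proof. It shows that a
less elementary argument gives a constant which, to our knowledge, is new.

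\begin{theorem}\label{thm:quarter}
If $G$ has $n$ vertices and none is isolated, then $\fo(G)\ge n/4$.
\end{theorem}

\noindent\textbf{Notation.}
We write $V$ for the vertex set of $G$, $N(v)$ for the set of neighbors of
$v$, and $N[v]:=N(v)\cup\{v\}$. The number of neighbors of $v$ in a set
$X$ is $d(v,X)$, or $d_H(v,X)$ when they are counted in another graph $H$.
All congruences are modulo $2$.

\section{Independent sets and odd subgraphs}\label{sec:lifting}

We first derive Theorem~\ref{thm:lifting} from Gallai's theorem.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lifting}}]
Form a graph $H$ from $G[S]$ by reversing the adjacency of each pair of
distinct vertices that have an odd number of common neighbors in $P$. By
Theorem~\ref{thm:gallai}, $S$ splits into two sets $U_0$ and $U_1$ that
are even in $H$. Put
\[
   X_i:=U_i\cup\bigl(P\cap\Odd(U_i)\bigr).
\]
Each vertex of $P\cap\Odd(S)$ lies in exactly one of $\Odd(U_0)$ and
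$\Odd(U_1)$, which gives the required inequality.

Since $P$ is independent, each $w\in X_i\cap P$ has
$d(w,X_i)=d(w,U_i)\equiv1$. For $u\in U_i$,
\[
   d(u,X_i)\equiv d(u,U_i)+\sum_{w\in N(u)\cap P}d(w,U_i)
   \equiv d_H(u,U_i)+d(u,P)\equiv 0+1.
\]
Here the sum counts the walks $uwv$ with $w\in P$ and $v\in U_i$. Those
with $v=u$ contribute $d(u,P)$, and the others turn $d(u,U_i)$ into
$d_H(u,U_i)$ modulo $2$. Thus $X_i$ is odd.
\end{proof}

\section{Large odd subgraphs from two inductions}\label{sec:inductions}

Both inductions use the fact that adding a vertex $v$ to a set $Z$ changes
membership in $\Odd(Z)$ exactly at the neighbors of $v$. Keeping the
better of the two sets is a deterministic form of the random choice made
by Scott~\cite{Scott} and Zeng~\cite{Zeng}.

\begin{lemma}\label{lem:P}
Every graph on $n$ vertices has an independent set $P$ with
$|P|+2|\Odd(P)|\ge n$.
\end{lemma}

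\begin{proof}[{\bf Proof}]
We use induction on $n$, the case $n=0$ being trivial. Take a vertex $v$,
of degree $d$ say, and let $P'$ be a set given by the lemma for $G-N[v]$.
Both $P'$ and $P'\cup\{v\}$ are independent in $G$, and each neighbor of
$v$ lies in exactly one of $\Odd(P')$ and $\Odd(P'\cup\{v\})$. Hence the
values of $|P|+2|\Odd(P)|$ at these two sets add up to at least
\[
   2(n-d-1)+1+2d=2n-1,
\]
and one of them is at least $n$.
\end{proof}

\begin{lemma}\label{lem:S}
Let $P$ and $Q$ be disjoint sets of vertices such that every vertex of $P$
has a neighbor in $Q$. Then some $S\subseteq Q$ satisfies
\[
   |S|+|P\cap\Odd(S)|\ge\frac25\bigl(|P|+2|Q|\bigr).
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
We use induction on $|Q|$. Suppose that some $v\in Q$ has $d\ge2$
neighbors in $P$. Passing to $P\setminus N(v)$ and $Q\setminus\{v\}$
preserves the hypothesis and lowers the right-hand side by $2(d+2)/5$. Let
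$S'$ be a set given by the lemma for this smaller pair. Each of $v$ and
its $d$ neighbors in $P$ is counted on the left-hand side for exactly one
of the choices $S=S'$ and $S=S'\cup\{v\}$. So one choice gains at least
$\lceil(d+1)/2\rceil$, which is at least $2(d+2)/5$ because $d\ge2$.

Otherwise no two vertices of $P$ have a common neighbor in $Q$, and we
take $S=Q$. Each of the $k$ vertices of $P\setminus\Odd(Q)$ has at least
two neighbors in $Q$. Thus $2k\le|Q|$ and $k\le|P|$, so the left-hand side
is
\[
   |Q|+|P|-k\ge|Q|+|P|-\frac{|Q|+3|P|}5=\frac25\bigl(|P|+2|Q|\bigr).
   \qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Choose an independent set $P$ that maximizes $|P|+2|\Odd(P)|$, and put
$Q:=\Odd(P)$. Every $w\in P$ has a neighbor in $Q$, since otherwise
removing $w$ from $P$ would add the nonempty set $N(w)$ to $\Odd(P)$ and
increase this quantity. Take $S\subseteq Q$ from Lemma~\ref{lem:S}. By
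Theorem~\ref{thm:lifting} and Lemma~\ref{lem:P},
\[
   2\fo(G)\ge|S|+|P\cap\Odd(S)|\ge\frac25\bigl(|P|+2|Q|\bigr)\ge\frac{2n}5.
   \qedhere
\]
\end{proof}

\section{A better constant from odd domination}\label{sec:quarter}

To prove Theorem~\ref{thm:quarter}, we allow $P$ to contain edges. Let $G$
have $n$ vertices, none of them isolated. Identify each $X\subseteq V$
with its indicator vector in $\F^V$, whose coordinates we denote by
$X(v)$. Let $A$ be the adjacency matrix of $G$ over $\F$, and put
$M:=A+I$.

Every symmetric matrix $K$ over $\F$ satisfies $T\cdot KT=T\cdot\diag K$
for all vectors $T$. Hence $\diag K$ is orthogonal to $\ker K$, and so
\begin{equation}\label{eq:diag}
   \diag K\in\operatorname{im}K.
\end{equation}
This fact is well known; see~\cite{Filmus}. For $K=M$ it gives Sutner's
theorem~\cite{Sutner} that $MD=V$ for some set $D$, called an \emph{odd
dominating set}.

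\begin{lemma}\label{lem:space}
There are disjoint sets $O,P\subseteq V$ with $MP=V\setminus O$ such that
the subspace
\[
   \C:=\{X\subseteq V\setminus O: MX\cap P=\varnothing\}
\]
has dimension at least $2|O|$, and every vertex outside $O$ lies in some
member of $\C$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Fix $D$ with $MD=V$. Choose a set $O\subseteq V$, possibly empty, and
pairwise disjoint sets $T_v\subseteq D$ with $MT_v=\{v\}$ for $v\in O$, so
that $P:=D\setminus\bigcup_{v\in O}T_v$ is as small as possible. Then
$MP=V\setminus O$. For $v\in O$,
\[
   |T_v|\equiv T_v\cdot MD=D\cdot MT_v=D(v)
   \quad\text{and}\quad
   |T_v|\equiv T_v\cdot MT_v=T_v(v).
\]
So either $v\in T_v$ and $|T_v|$ is odd, or $v\notin D$ and $|T_v|$ is
even. The sets $T_v\cup\{v\}$ therefore have odd size and are disjoint
from each other and from $P$. None of them has size $1$, because
$T_v\ne\varnothing$ and $M\{v\}=N[v]\ne\{v\}$. Hence $O\cap P=\varnothing$
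and $n\ge|P|+3|O|$. As $\C$ is defined by $|O|+|P|$ linear equations,
$\dim\C\ge2|O|$.

Suppose that some $v\notin O$ lies in no member of $\C$. Then the equation
$X(v)=0$ is a sum of defining equations, so $\{v\}=MT+O'$ with
$O'\subseteq O$ and $\varnothing\ne T\subseteq P$. Replacing the sets
$T_u$, $u\in O'$, by the single set $T_v:=T\cup\bigcup_{u\in O'}T_u$ makes
$P$ smaller, a contradiction.
\end{proof}

Fix such $O$, $P$ and $\C$, and let $Q:=V\setminus(O\cup P)$. The
\emph{state} of $v$ in $X$ is the pair $(X(v),(AX)(v))$. A set is odd
exactly when no vertex has state $(1,0)$, and we call the other three
states \emph{allowed}. The three pairs of allowed states are described by
the equations
\[
   \text{(a) } X(v)=0,\qquad
   \text{(b) } (AX)(v)=1,\qquad
   \text{(c) } (AX)(v)=X(v).
\]
A \emph{selection} assigns one of these equations to each vertex of some
subset of $Q$, and is \emph{complete} if this subset is $Q$. Its
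\emph{solutions} are the members of $\C$ that satisfy the assigned
equations. Members of $\C$ satisfy (a) on $O$ and (c) on $P$, so all
solutions of a complete selection are odd sets.

\begin{lemma}\label{lem:solve}
Every selection has a solution.
\end{lemma}

\begin{proof}[{\bf Proof}]
We may assume that the selection is complete. Let $W$ consist of $P$ and
the vertices assigned (b) or (c). Let $K$ be the principal submatrix of
$M$ on $W$, with the diagonal entry changed to $0$ at the vertices
assigned (b). The solutions are the sets $X\subseteq W$ with
$KX=W+\diag K$. No column indexed by $P$ was changed, so $KP=W$. A
solution now exists by~\eqref{eq:diag}.
\end{proof}

The next lemma adapts an induction of Ai, Guo, Gutin and
Zhou~\cite[Lemma~3.3]{AGGZ}, who constructed a random even set on which
each nonzero linear form takes each value with probability at least $1/3$.

\begin{lemma}\label{lem:third}
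Let $\X$ be the solution set of a selection. For any list of $m$
nonconstant affine functions $\X\to\F$, there is an odd set in $\X$ at
which at least $m/3$ of them equal $1$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We use induction on the number of unassigned vertices of $Q$. If there are
none, then all members of $\X$ are odd, and each function equals $1$ on
half of them, so averaging suffices. Otherwise let $v$ be unassigned. If
one of (a), (b), (c) holds at $v$ throughout $\X$, assign it and apply
induction. If not, the states of $v$ in members of $\X$ form an affine
subspace of $\F^2$ that lies in none of the three lines (a), (b), (c) but,
by Lemma~\ref{lem:solve}, meets them all. Such a subspace is the whole of
$\F^2$.

Suppose that exactly $r$ of the functions are determined by the state of
$v$. Let $r_1\ge r_2\ge r_3$ be the numbers of these that equal $1$ at the
three allowed states. Each of the $r$ functions equals $1$ at two of the
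four states, so $r_1+r_2+r_3\ge r$. Assign to $v$ the equation that
permits the first two allowed states. This cuts out a hyperplane of $\X$,
on which the other $m-r$ functions remain nonconstant. Apply induction to
these functions together with $r_1-r_2$ copies of the indicator of the
first state, which is affine and nonconstant on the hyperplane. At the
resulting odd set, the number of original functions equal to $1$ is at
least
\[
   r_2+\frac{(m-r)+(r_1-r_2)}3\ge\frac m3.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:quarter}}]
The functions $X\mapsto X(v)$ with $v\notin O$ are nonconstant on $\C$.
Lemma~\ref{lem:third}, applied to the empty selection, thus gives
$3\fo(G)\ge n-|O|$.

It remains to show that $\fo(G)\ge|O|$. Let $S$ be the sum of a basis of
$\C$ in reduced echelon form, so that $|S|\ge\dim\C\ge2|O|$. Assign (a) to
the vertices of $Q\setminus S$. To $v\in Q\cap S$ assign (b) if
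$(AS)(v)=0$, and (c) otherwise. By Lemma~\ref{lem:solve} this complete
selection has a solution $X$, and then $X+S$ is a solution too. These two
odd sets cover $S$, so $\fo(G)\ge|S|/2\ge|O|$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Our proof of Theorem~\ref{thm:main} also works when each vertex $v$ has a
prescribed degree parity $\ell(v)\in\{0,1\}$. Use only independent sets
$P$ on which $\ell=1$, and replace $\Odd(P)$ by
$\{v\notin P:d(v,P)\equiv\ell(v)\}$. In Lemma~\ref{lem:P}, pick $v$ with
$\ell(v)=1$, or take $P=\varnothing$ if there is no such vertex. The rest
is unchanged, and yields an induced subgraph on at least $n/5$ vertices
with the prescribed parities. Guo et al.~\cite{GGHSZZ} obtained $2n/11$
for this problem by extending Zeng's method, and Liu~\cite{Liu} credits
them with $n/5$.

In the complement of the $7$-cycle every odd set has at most two
vertices~\cite{Caro}. By Theorem~\ref{thm:quarter}, the best constant $c$
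therefore satisfies $1/4\le c\le2/7$. We do not know whether $c=2/7$.

\end{document}
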